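\documentclass{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\bu}{\bs u}
\newcommand{\bv}{\bs v}
\newcommand{\bw}{\bs w}
\newcommand{\by}{\bs y}
\newcommand{\bq}{\bs q}
\newcommand{\bn}{\bs n}
\newcommand{\bV}{\bs V}
\newcommand{\bY}{\bs Y}
\newcommand{\bN}{\bs N}
\newcommand{\bxi}{\bs\xi}
\newcommand{\eps}{\bs\epsilon}
\newcommand{\VI}{\bs V_h^{\rm IFE}}
\newcommand{\Th}{\mathcal T_h}
\newcommand{\Nh}{\mathcal N_h}
\newcommand{\Fh}{\mathcal F_h}
\newcommand{\tn}[1]{\interleave #1\interleave}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{A Pressure-Robust and Contrast-Robust Immersed Finite Element Method of Arbitrary Order for Stokes Interface Problems in Two and Three Dimensions}
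\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A pressure-robust immersed finite element method for Stokes interface problems was recently obtained by Ji and Wang. It is of first order and two-dimensional, its velocity error bound contains the surface tension, and its constants may depend on the viscosities. We construct a method free of these four restrictions. The Brezzi--Douglas--Marini space of any degree $k\ge1$ is modified near the interface by the curl of an explicit potential, which reproduces the kink of the velocity without adding unknowns. The discrete velocity is $H(\operatorname{div})$-conforming and exactly divergence-free. In two and three dimensions, we prove optimal error estimates for the velocity and the viscous stress that involve neither the discontinuous pressure nor the interface force, together with an optimal pressure estimate. The constants are independent of the two viscosities and of how the interface cuts the mesh. An optimal $L^2$ velocity estimate follows under the usual dual regularity.
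\end{abstract}

\section{Introduction}
The slow motion of two immiscible fluids is described by the Stokes equations with a discontinuous viscosity and a force concentrated on the interface. Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz polygon or polyhedron. Let $\Gamma$ be a connected hypersurface of class $C^{k+1}$, $k\ge1$, which bounds a domain compactly contained in $\Omega$. It splits $\Omega$ into two phases $\Omega^\pm$, in which the viscosity $\mu$ takes constant values $\mu^\pm$. We label the phases so that
\[
0<\mu^-\le\mu^+ ;
\]
either of them may be the enclosed one. We seek a velocity $\bu$ and a pressure $p$ with
\begin{subequations}\label{pb}
\begin{align}
-\nabla\cdot\bs\sigma&=\bs f&&\text{in }\Omega^+\cup\Omega^-,\label{pb1}\\
\nabla\cdot\bu&=0&&\text{in }\Omega,\\
[\bs\sigma\bn]_\Gamma&=\bs g&&\text{on }\Gamma,\label{pb3}\\
[\bu]_\Gamma&=\bs0&&\text{on }\Gamma,\label{pb4}\\
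\bu&=\bs0&&\text{on }\partial\Omega.
\end{align}
\end{subequations}
Here $\bs\sigma=2\mu\eps(\bu)-p\mathbb I$, $\eps(\bu)$ is the symmetric gradient, $\bn$ is the unit normal pointing into $\Omega^+$, and $[v]_\Gamma=v^+-v^-$ is the difference of the traces from $\Omega^+$ and $\Omega^-$. The data are $\bs f\in L^2(\Omega)^d$ and $\bs g\in L^2(\Gamma)^d$. Surface tension corresponds to $\bs g=g\bn$.

On a mesh that does not follow $\Gamma$, optimal convergence requires a special treatment of the elements near the interface. Cut finite element methods double the unknowns there. For \eqref{pb}, estimates that are uniform in the contrast $\mu^+/\mu^-$ are known for several methods of this type \cite{HLZ,CGO,BDE}. In particular, C\'aceres, Guzm\'an and Olshanskii \cite{CGO} bound the stress error uniformly. These velocity estimates contain norms of the pressure, so they are not pressure-robust in the sense of \cite{Linke,JLMNR}. Divergence-free cut methods have been developed for a single fluid with an unfitted boundary; see \cite{NOW} for a higher-order method in two dimensions and for further references.

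Immersed finite element (IFE) methods keep the unknowns of a standard element and change its shape functions. For \eqref{pb} they were introduced in \cite{ACL}. The immersed Crouzeix--Raviart element was analyzed in two dimensions in \cite{JWCL}, and its unisolvence in three dimensions was proved in \cite{RYZ}. Immersed Taylor--Hood and MINI elements appear in \cite{CZ,MINI}. The work closest to ours is that of Ji and Wang \cite{JW}, who combined the immersed Crouzeix--Raviart element with the reconstruction of \cite{Linke}. For $d=2$ and $\bs g=g\bn$, they proved the broken $H^1$ estimate
\begin{equation}\label{JWest}
\|\bu-\bu_h\|_{1,h}\le Ch\big(\|\bu\|_{H^2(\cup\Omega^\pm)}+\|g\|_{H^{1/2}(\Gamma)}\big),
\end{equation}
with a constant that may depend on $\mu^\pm$. They left the three-dimensional and the higher-order cases open. Note also that \eqref{JWest} removes only part of the pressure: for a fluid at rest, $g=-[p]_\Gamma$, and the right-hand side need not vanish.

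In this paper we construct, for $d\in\{2,3\}$ and every $k\ge1$, a symmetric method with exactly the unknowns of the standard $BDM_k/P_{k-1}$ pair, for which
\begin{equation}\label{intro}
\begin{aligned}
\|\bu-\bu_h\|_{1,h}&\le Ch^k\|\bu\|_{H^{k+1}(\cup\Omega^\pm)},\\
\|\mu\eps_h(\bu-\bu_h)\|_{L^2(\Omega)}&\le Ch^k\|\mu\eps(\bu)\|_{H^k(\cup\Omega^\pm)},\\
\|p-p_h\|_{L^2(\Omega)}&\le Ch^k\big(\|\mu\eps(\bu)\|_{H^k(\cup\Omega^\pm)}+\|p\|_{H^k(\cup\Omega^\pm)}\big).
\end{aligned}
\end{equation}
These estimates hold for an arbitrary interface force $\bs g$, and $C$ is independent of $\mu^\pm$ and of the position of $\Gamma$ in the mesh (Theorem~\ref{thm:main}). To our knowledge, the first estimate is new for unfitted methods even when $d=2$ and $k=1$.

The construction rests on the following observation. The difference of divergence-free extensions of the two velocities is divergence-free and vanishes on $\Gamma$. It can therefore be approximated locally by the curl of $\phi^2$ times a simple function, where $\phi$ is a level set function. We determine these local potentials from the discrete velocity on two uncut elements, one in each phase, and glue them by a partition of unity. In three dimensions, potentials with nearly equal curls need not be close, and gluing could destroy the accuracy. We prevent this by making all local potentials orthogonal to one field transversal to $\Gamma$. Finally, the correction is placed entirely in the less viscous phase, which is essential for the uniformity in $\mu^\pm$.

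Several ingredients come from earlier work. The underlying scheme is the $H(\operatorname{div})$-conforming interior penalty method of \cite{CKS}. Tying an enrichment to the standard unknowns by local least squares is the idea of the condensed generalized finite element method \cite{ZCBB}, and our blending formula is related to \cite{Fries,BB}. Extrapolation from uncut elements is used for fluxes in \cite{HR} and for shape functions in \cite{BVM}. We add a ghost penalty \cite{Burman} of the form studied in \cite{BNV}. As in \cite{NOW}, the physical pressure is recovered after the solve. The use of a discrete extension from the more viscous phase to estimate the stress is due to \cite{BGSS,CGO}; we need a divergence-free version of it.

Our method is different from that of \cite{JW}, and we do not claim \eqref{intro} for their scheme. Our shape functions satisfy \eqref{pb4} and $[\nabla\cdot\bv]_\Gamma=0$ on the exact interface. In contrast to classical IFE spaces, \eqref{pb3} is imposed weakly, and the shape functions on an element near $\Gamma$ depend on unknowns in a patch of diameter $O(h)$. We also assume quasi-uniform meshes and exact integration over the cut elements. On the other hand, we need no condition on how $\Gamma$ intersects edges and faces.

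Section~\ref{sec:pre} fixes the notation, and Section~\ref{sec:fem} defines the method. The approximation properties of the space are proved in Section~\ref{sec:prop} and the error estimates in Section~\ref{sec:ana}. Section~\ref{sec:con} contains concluding remarks.

\section{Preliminaries}\label{sec:pre}
We write $\|\cdot\|_D$ for the norm of $L^2(D)$. The space $H^m(\cup\Omega^\pm)$ consists of the functions that are $H^m$ in each phase. With $\bV=H^1_0(\Omega)^d$ and $Q=L^2_0(\Omega)$, the weak solution $(\bu,p)\in\bV\times Q$ of \eqref{pb} is defined by
\begin{equation}\label{weak}
\int_\Omega2\mu\eps(\bu):\eps(\bv)+b(\bv,p)=l(\bv),\qquad b(\bu,q)=0\qquad\forall\,(\bv,q)\in\bV\times Q,
\end{equation}
where
\[
b(\bv,q)=-\int_\Omega q\,\nabla\cdot\bv,\qquad l(\bv)=\int_\Omega\bs f\cdot\bv-\int_\Gamma\bs g\cdot\bv^+ .
\]
Taking the trace from $\Omega^+$ will matter only for discrete functions, and only if $\Gamma$ overlaps a mesh face.

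On a neighborhood $U$ of $\Gamma$ we fix $\phi\in C^{k+1}(\overline U)$ and $\bN\in C^{k+1}(\overline U)^d$ such that
\[
\pm\phi>0\ \text{ in }U\cap\Omega^\pm,\qquad \bN\cdot\nabla\phi>0\ \text{ on }\Gamma .
\]
For example, $\phi$ may be the signed distance and $\bN$ a smooth approximation of $\nabla\phi$. A \emph{potential} is a scalar function if $d=2$, with $\curl\Psi=(\partial_2\Psi,-\partial_1\Psi)^\top$, and a vector field if $d=3$.

We use Bogovski\u\i's theorem \cite[Section III.3]{Galdi}: if $D$ is a bounded Lipschitz domain, $j\ge0$, and $q\in H_0^j(D)\cap L^2_0(D)$, then
\begin{equation}\label{bog}
q=\nabla\cdot\bv\quad\text{for some }\bv\in H_0^{j+1}(D)^d\text{ with }\|\bv\|_{H^{j+1}(D)}\le C(D,j)\|q\|_{H^j(D)}.
\end{equation}
For $1\le m\le k$ let
\[
\bs X^m=\{\bv\in\bV\cap H^{m+1}(\cup\Omega^\pm)^d:\nabla\cdot\bv=0\},\qquad
E_m^\pm(\bv)=\|\eps(\bv)\|_{H^m(\Omega^\pm)},\qquad E_m=E_m^++E_m^- .
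\]

\begin{lemma}\label{lem:ext}
For $\bv\in\bs X^m$ there are divergence-free fields $\bv_E^\pm\in H^{m+1}(\Omega)^d$ with $\bv_E^\pm=\bv$ in $\Omega^\pm$ and
\[
|\bv_E^+|_{H^{m+1}(\Omega)}\le CE_m^+(\bv),\qquad\|\bv_E^\pm\|_{H^{m+1}(\Omega)}\le CE_m(\bv),
\]
where $C$ depends only on $\Omega^\pm$ and $m$.
\end{lemma}
\begin{proof}
Let $\by\in H^{m+1}(\Omega^s)^d$, $s=\pm$, be divergence-free with $\int_\Gamma\by\cdot\bn=0$. Take a bounded Sobolev extension to $\Omega$, vanishing near $\partial\Omega$ if $\Omega^s$ is the enclosed phase. In the other phase its divergence belongs to $H_0^m\cap L_0^2$ and can be removed by \eqref{bog}. This gives a bounded divergence-free extension of $\by$.

For $s=-$ we take $\by=\bv$. For $s=+$ we take $\by=\bv-\bs r$ and add $\bs r$ back afterwards, where $\bs r$ is a rigid motion with $\|\bv-\bs r\|_{H^1(\Omega^+)}\le C\|\eps(\bv)\|_{\Omega^+}$. The fluxes vanish by the divergence theorem in the enclosed phase. The bounds follow from Korn's inequality in $\bV$ and the identity
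\begin{equation}\label{second}
\partial_i\partial_jv_l=\partial_i\epsilon_{jl}(\bv)+\partial_j\epsilon_{il}(\bv)-\partial_l\epsilon_{ij}(\bv).\qedhere
\end{equation}
\end{proof}

\section{The Finite Element Method}\label{sec:fem}
\subsection{Unfitted Meshes}
Let $\Th$ belong to a shape-regular, quasi-uniform family of conforming simplicial meshes of $\Omega$. Elements are closed sets, $h$ is their largest diameter, and $\Fh$ is the set of faces (edges if $d=2$). The piecewise linear nodal function of a vertex $z$ is $\lambda_z$.

We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on $\Omega$, $\Gamma$, $\phi$, $\bN$, $k$, the mesh regularity constants and the penalty parameter $\gamma$ below. Throughout, $h\le h_0$, with $h_0$ depending on the same quantities. Thus \emph{neither $C$ nor $h_0$ depends on $\mu^\pm$ or on the position of $\Gamma$ relative to the mesh.} We use the scaled norms
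\[
\|v\|_{*,D}=\|v\|_D+h\|\nabla v\|_D,\qquad\|v\|_{2,\infty,D}=\sum_{j=0}^2h^j\|\nabla^jv\|_{L^\infty(D)} .
\]

Let $\delta(x)=\operatorname{dist}(x,\Gamma)$, and let $\Nh$ be the set of vertices $z$ with $\delta(z)\le2h$. An element is \emph{regular} if it has no vertex in $\Nh$; it then does not meet $\Gamma$. For $z\in\Nh$, let $x_z$ be the closest point of $\Gamma$, and choose elements $R_z^\pm$ containing $x_z\pm4h\bn(x_z)$. They are regular and lie in $\Omega^\pm$. The closed ball $B_z=B(x_z,5h)$ contains $R_z^\pm$ and all elements with vertex $z$. For fixed $\Lambda$, the balls $B(x_z,\Lambda h)$ have bounded overlap. We set
\[
\eta=\sum_{\delta(z)\le h}\lambda_z,\qquad D_h=\{x\in\Omega^-:\delta(x)>h\},
\]
and call an element \emph{active} if it does not meet $D_h$. Since diameters are at most $h$, we have:
\begin{itemize}
\item[(G1)] every element that meets $\overline{\Omega^+}$ is active;
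\item[(G2)] $\eta=1$ on every active element that meets $\overline{\Omega^-}$, in particular on every element that meets $\Gamma$;
\item[(G3)] if $\eta\not\equiv0$ on $T$, then all vertices of $T$ belong to $\Nh$.
\end{itemize}

The standard Brezzi--Douglas--Marini (BDM) pair is
\[
\bV_h=\{\bv\in H_0(\operatorname{div};\Omega):\bv|_T\in P_k^d\ \ \forall\,T\in\Th\},\qquad
Q_h=\{q\in Q:q|_T\in P_{k-1}\ \ \forall\,T\in\Th\}.
\]
Let $\Pi_h$ be the BDM interpolation operator, which acts element by element, and let $\pi_h$ be the $L^2$ projection onto piecewise $P_{k-1}$. Then $\Pi_h$ maps piecewise $H^1$ fields in $H_0(\operatorname{div};\Omega)$ into $\bV_h$, reproduces $P_k^d$, and satisfies \cite{BBF}
\begin{equation}\label{bdm}
\nabla\cdot\Pi_h\bv=\pi_h\nabla\cdot\bv,\qquad\|\Pi_h\bv\|_{*,T}\lesssim\|\bv\|_{*,T}.
\end{equation}
If $v$ is a polynomial on an element $R$, then $v_R$ denotes this polynomial on all of $\mathbb R^d$. Let $B$ be either $R$ or a ball $B_z\supset R$. The Bramble--Hilbert lemma on $B$ and the equivalence of polynomial norms on $R$ and $B$ give
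\begin{equation}\label{extrap}
\sum_{j=0}^{m+1}h^j|\bv-(\Pi_h\bv)_R|_{H^j(B)}\lesssim h^{m+1}|\bv|_{H^{m+1}(B)},\qquad0\le m\le k.
\end{equation}

\subsection{The Immersed BDM Space}
For $x_0\in\Gamma$ and $1\le m\le k$ define
\[
\begin{aligned}
&A_m(x_0)=P_{m-1},&&\Psi[\psi]=\phi^2\psi&&\text{if }d=2,\\
&A_m(x_0)=\{\psi\in P_{m-1}^3:\psi\cdot\bN(x_0)\equiv0\},\qquad&&\Psi[\psi]=\phi^2\,\bN\times\psi\qquad&&\text{if }d=3,
\end{aligned}
\]
and put $G\psi=\curl\Psi[\psi]$. The field $G\psi$ is divergence-free and vanishes on $\Gamma$.

Let $\bv$ be a field that belongs to $P_k^d$ on each regular element. For $z\in\Nh$ we solve the least squares problem
\begin{equation}\label{ls}
\psi_z=\operatorname*{argmin}_{\psi\in A_k(x_z)}\|G\psi-\bq_z(\bv)\|_{B_z},\qquad\bq_z(\bv)=\bv_{R_z^-}-\bv_{R_z^+}.
\end{equation}
It has $(d-1)\dim P_{k-1}$ unknowns and is uniquely solvable by \eqref{Gstab} below. Let $I_h$ be the Lagrange interpolation operator of degree $k+1$, and let $\chi^-$ be the indicator function of $\Omega^-$. We define a linear operator $K$ by
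\begin{equation}\label{K}
\overline\Psi=\sum_{z\in\Nh}\lambda_z\Psi[\psi_z],\qquad
\Phi=I_h\overline\Psi+\eta\,(\overline\Psi-I_h\overline\Psi),\qquad
K\bv=\curl(\chi^-\Phi).
\end{equation}
The IFE space is
\[
\VI=\{\bv+K\bv:\bv\in\bV_h\}.
\]
It depends on the viscosities only through the labeling of the phases.

\begin{lemma}\label{lem:space}
The field $K\bv$ belongs to $H_0(\operatorname{div};\Omega)$, is divergence-free, and is Lipschitz continuous on each element. It vanishes in $\Omega^+$ and on the regular elements. The maps $I+K:\bV_h\to\VI$ and $\Pi_h:\VI\to\bV_h$ are isomorphisms. In particular, the BDM degrees of freedom are unisolvent for $\VI$.
\end{lemma}
\begin{proof}
The potential $\Phi$ is continuous, is $C^2$ on each element, and vanishes on the regular elements. On an element meeting $\Gamma$, (G2) shows that $\chi^-\Phi=\chi^-\overline\Psi$ is the product of $\min(\phi,0)^2$ and a $C^2$ function. Hence $\chi^-\Phi$ is Lipschitz, has compact support in $\Omega$, and is $W^{2,\infty}$ on each element. This proves the statements on $K\bv$.

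The operator $K$ uses only values on regular elements, where $K\bv$ and $\Pi_hK\bv$ vanish. Thus $K^2=0$ and $K\Pi_hK=0$. Consequently $I-K$ inverts $I+K$, and $I-\Pi_hK$ inverts $\Pi_h(I+K)=I+\Pi_hK$ on $\bV_h$.
\end{proof}

For $\bv_h\in\VI$ we denote its polynomial part by $\bv_h^\flat=(I-K)\bv_h\in\bV_h$. Then $\bv_h=\bv_h^\flat$ in $\Omega^+$, and $\nabla\cdot\bv_h=\nabla\cdot\bv_h^\flat\in Q_h$.

\subsection{The Pressure-Robust Scheme}
For each face $F$ fix an adjacent element $T_F$ with outer normal $\bn_F$. The jump $[\bv]$ is the trace from $T_F$ minus the trace from the other side, the latter being zero on $\partial\Omega$. Put $F^-=F\cap\overline{\Omega^-}$ and $F^+=F\setminus F^-$. For a regular element let $R^\pm(T)=T$. For any other element let $R^\pm(T)=R_z^\pm$, where $z\in\Nh$ is a fixed vertex of $T$. The strain on $F^s$ is taken from a regular element of the same phase:
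\[
\eps_F^s(\bv_h)=\eps\big((\bv_h)_{R^s(T_F)}\big),\qquad s=\pm .
\]
The ghost penalty acts on the more viscous phase only. We set $j^-=0$ and
\[
j^+(\bu_h,\bv_h)=h^{-2}\sum_{z\in\Nh}\ \sum_{T\ni z,\ T\text{ active}}\int_TJ_{z,T}\bu_h\cdot J_{z,T}\bv_h,\qquad
J_{z,T}\bv_h=(\bv_h^\flat)_T-(\bv_h^\flat)_{R_z^+}.
\]
With $\eps_h$ the elementwise symmetric gradient, let $a_h=\mu^+a^++\mu^-a^-$, where
\begin{align*}
a^s(\bu_h,\bv_h)={}&\int_{\Omega^s}2\eps_h(\bu_h):\eps_h(\bv_h)+\frac\gamma h\sum_{F\in\Fh}\int_{F^s}[\bu_h]\cdot[\bv_h]+j^s(\bu_h,\bv_h)\\
&-\sum_{F\in\Fh}\int_{F^s}\big(2\eps_F^s(\bu_h)\bn_F\cdot[\bv_h]+2\eps_F^s(\bv_h)\bn_F\cdot[\bu_h]\big).
\end{align*}
The method reads: find $(\bu_h,\hat p_h)\in\VI\times Q_h$ such that
\begin{equation}\label{scheme}
a_h(\bu_h,\bv_h)+b(\bv_h,\hat p_h)=l(\bv_h),\qquad b(\bu_h,q_h)=0\qquad\forall\,(\bv_h,q_h)\in\VI\times Q_h .
\end{equation}
The pressure approximation, which may jump across $\Gamma$, is then defined by
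\begin{equation}\label{ph}
p_h=(\hat p_h)_{R^s(T)}\quad\text{on }T\cap\Omega^s .
\end{equation}
Since $\nabla\cdot\VI\subset Q_h$, the discrete velocity belongs to $\bs Z_h=\{\bv_h\in\VI:\nabla\cdot\bv_h=0\}$.

\section{Properties of the IFE Space}\label{sec:prop}
In the next two lemmas, $x_0\in\Gamma$, $1\le m\le k$, and $B=B(x_0,\Lambda h)$ with a fixed $\Lambda\ge5$, on which the constants may depend. For a polynomial $q$ we set $|q|_0=\max_\alpha|\partial^\alpha q(x_0)|$. The Taylor polynomial of degree $j$ at $x_0$ is denoted by $\mathsf T_j$. Let $\ell=\mathsf T_1\phi$, and define $G_0$ as $G$, with $\phi$ and $\bN$ replaced by $\ell$ and $\bN_0=\bN(x_0)$. Finally, let
\[
S_m=\{\bq\in P_m^d:\nabla\cdot\bq=0\},\qquad S_m^0=\{\bq\in S_m:\bq=\bs0\text{ on }\{\ell=0\}\}.
\]

\begin{lemma}\label{lem:G}
The map $G_0:A_m(x_0)\to S_m^0$ is bijective. For $\psi\in A_m(x_0)$,
\begin{gather}
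\|\Psi[\psi]\|_{2,\infty,B}\lesssim h^2\|\psi\|_{L^\infty(B)}\lesssim h^{1-d/2}\|G\psi\|_{B(x_0,5h)},\label{Gstab}\\
\|\Psi[\psi]-\mathsf T_{m+1}\Psi[\psi]\|_{2,\infty,B}\lesssim h^{m+2}|\psi|_0.\label{taylor}
\end{gather}
The second inequality in \eqref{Gstab} also holds with $G_0$ in place of $G$.
\end{lemma}
\begin{proof}
Suppose $G_0\psi=0$. If $d=2$, then $\ell^2\psi$ is constant, so $\psi=0$. If $d=3$, the field $\Psi_0=\ell^2\bN_0\times\psi$ is orthogonal to $\bN_0$, and hence $(\bN_0\cdot\nabla)\Psi_0=(\curl\Psi_0)\times\bN_0=0$. It vanishes on the plane $\{\ell=0\}$, to which $\bN_0$ is transversal. Thus $\Psi_0=0$, and $\psi=0$ because $\psi\perp\bN_0$. The map $\bs a\mapsto\nabla\cdot(\ell\bs a)$ from $P_{m-1}^d$ to $P_{m-1}$ is onto, as one sees by integrating in the direction $\nabla\ell$. Its kernel is isomorphic to $S_m^0$. Hence $\dim S_m^0=(d-1)\dim P_{m-1}=\dim A_m(x_0)$, and $G_0$ is bijective.

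The operator $G_0$ raises the degree of homogeneity in $x-x_0$ by one. Scaling and the compactness of $\Gamma$ therefore give $h^{1+d/2}\|\psi\|_{L^\infty(B)}\lesssim\|G_0\psi\|_{B(x_0,5h)}$. On $B$ we have
\[
|\phi|+|\nabla(\phi-\ell)|+|\bN-\bN_0|\lesssim h,\qquad|\phi-\ell|\lesssim h^2 .
\]
With inverse estimates for $\psi$, this yields the first inequality in \eqref{Gstab}, as well as $\|G\psi-G_0\psi\|_{L^\infty(B)}\lesssim h^2\|\psi\|_{L^\infty(B)}$. The second inequality follows for small $h$.

For \eqref{taylor}, expand a derivative of order $m+1$ of $\Psi[\psi]$ by the Leibniz rule. A term in which all derivatives fall on one factor $\phi$, or on $\bN$, contains an undifferentiated factor $\phi$, and is $O(h|\psi|_0)$ on $B$. Every other term is $C^1$, with gradient $O(|\psi|_0)$. So the oscillation of $\nabla^{m+1}\Psi[\psi]$ on $B$ is $O(h|\psi|_0)$, and Taylor's theorem gives \eqref{taylor}.
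\end{proof}

In \eqref{ls} we have $\|G\psi_z\|_{B_z}\le\|\bq_z(\bv)\|_{B_z}$. Moreover, $\|I_h\Psi\|_{2,\infty,T}\lesssim\|\Psi\|_{L^\infty(T)}$. Hence \eqref{Gstab} implies
\begin{equation}\label{Kstab}
\|K\bv\|_{*,T}\lesssim h^{d/2-1}\|\Phi\|_{2,\infty,T}\lesssim\sum_{z\in\Nh\cap T}\|\bq_z(\bv)\|_{B_z}.
\end{equation}
In particular, $\|\bv_h\|_\Omega$ and $\|\bv_h^\flat\|_\Omega$ are uniformly equivalent on $\VI$. The image under $I+K$ of the standard basis thus does not degenerate for small cuts.

We next show that the fields $G\psi$ approximate every divergence-free field that vanishes on $\Gamma$.

\begin{lemma}\label{lem:local}
Let $\bw\in H^{m+1}(B)^d$ be divergence-free with $\bw=\bs0$ on $\Gamma\cap B$. Then there is $\psi\in A_m(x_0)$ such that
\[
\|\bw-G\psi\|_{*,B}\lesssim h^{m+1}\|\bw\|_{H^{m+1}(B)},\qquad|\psi|_0\lesssim h^{-d/2}\|\bw\|_{H^{m+1}(B)} .
\]
\end{lemma}
\begin{proof}
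Put $W=h^{-d/2}\|\bw\|_{H^{m+1}(B)}$. Let $\bq$ be the averaged Taylor polynomial of degree $m$ of $\bw$ on $B$ \cite[Chapter 4]{BS}. Averaged Taylor polynomials commute with differentiation, so $\bq\in S_m$. The Bramble--Hilbert lemma and an inverse estimate for each derivative of $\bq$ give
\begin{equation}\label{q}
\|\bw-\bq\|_{*,B}\lesssim h^{m+1+d/2}W,\qquad|\bq|_0\lesssim h^{-d/2}\|\bq\|_{H^m(B)}\lesssim W.
\end{equation}

Define $G_1:A_m(x_0)\to S_m$ by $G_1\psi=\curl\mathsf T_{m+1}\Psi[\psi]$. If $\psi$ is homogeneous of degree $j$ in $x-x_0$, then $G_0\psi$ is homogeneous of degree $j+1$, while $G_1\psi-G_0\psi$ contains only terms of degree at least $j+2$, with coefficients $O(|\psi|_0)$. This triangular structure and Lemma~\ref{lem:G} show that
\begin{equation}\label{tri}
|\psi|_0\lesssim|G_1\psi|_0,\qquad\|G_1\psi-G_0\psi\|_B\lesssim h\|G_0\psi\|_B\qquad\forall\,\psi\in A_m(x_0).
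\end{equation}
Let $S'$ be the $L^2(B)$-orthogonal complement of $S_m^0$ in $S_m$. If $G_1\psi\in S'$, then $\|G_0\psi\|_B\le\|G_1\psi-G_0\psi\|_B$, so $\psi=0$ for small $h$. Counting dimensions, we can write
\[
\bq=G_1\psi+\bs c,\qquad\psi\in A_m(x_0),\quad\bs c\in S'.
\]

Let $\Delta$ be the $(d-1)$-dimensional ball of radius $h$ about $x_0$ in $\{\ell=0\}$, and let $\Gamma'\subset\Gamma\cap B$ be the graph over it. Restriction to $\Delta$ is injective on $S'$, so scaling gives $\|\bs c\|_{L^\infty(B)}\lesssim h^{(1-d)/2}\|\bs c\|_\Delta$. The graph has height $O(h^2)$. Replacing $\Delta$ by $\Gamma'$ thus produces an error $O(h\|\bs c\|_{L^\infty(B)})$, which can be absorbed. On $\Gamma'$ both $\bw$ and $G\psi$ vanish, so there $\bs c=(\bq-\bw)+(G\psi-G_1\psi)$. The trace inequality $\|v\|_{\Gamma'}\lesssim h^{-1/2}\|v\|_{*,B}$, \eqref{q} and \eqref{taylor} now yield
\[
\|\bs c\|_{L^\infty(B)}\lesssim h^{m+1}(W+|\psi|_0).
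\]
By \eqref{tri},
\[
|\psi|_0\lesssim|\bq|_0+|\bs c|_0\lesssim W+h^{-m}\|\bs c\|_{L^\infty(B)}\lesssim W+h|\psi|_0,
\]
and hence $|\psi|_0\lesssim W$. It follows that each term in $\bw-G\psi=(\bw-\bq)+\bs c+(G_1\psi-G\psi)$ is $O(h^{m+1+d/2}W)$ in $\|\cdot\|_{*,B}$.
\end{proof}

To glue the local potentials, we compare them with a single potential defined along all of $\Gamma$. Property (ii) below is the reason for the factor $\bN\times{}$ in three dimensions.

\begin{lemma}\label{lem:pot}
There are a neighborhood $U_0\subset U$ of $\Gamma$, a constant $\Lambda\ge5$, and a linear operator $\mathcal H$ from $H^1(U_0)^d$ to the $H^1$ potentials on $U_0$ that vanish on $\Gamma$, all independent of $h$, such that
\begin{itemize}
\item[(i)] $\curl\mathcal H\bw=\bw$ if $\nabla\cdot\bw=0$ and $\bw|_\Gamma=\bs0$;
\item[(ii)] $\mathcal HG\psi=\Psi[\psi]$ for every polynomial $\psi$;
\item[(iii)] $\|\mathcal H\bw\|_{*,B(x_0,5h)}\lesssim h\|\bw\|_{*,B(x_0,\Lambda h)}$ for every $x_0\in\Gamma$.
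\end{itemize}
\end{lemma}
\begin{proof}
We use the homotopy operator of the Poincar\'e lemma. For small $t_0$, the flow $X(y,t)$ of $\bN$ starting from $y\in\Gamma$ is a $C^2$ diffeomorphism of $\Gamma\times(-t_0,t_0)$ onto a neighborhood $U_0$. Both $X$ and its inverse have bounded first and second derivatives. Identify vector fields with $(d-1)$-forms and potentials with $(d-2)$-forms, so that divergence and curl become the exterior derivative $\mathrm d$. Write $X^*\bw=\mathrm dt\wedge\alpha+\beta$, where $\alpha$ and $\beta$ do not contain $\mathrm dt$, and define $\mathcal H\bw$ by
\[
X^*(\mathcal H\bw)(y,t)=\int_0^t\alpha(y,\tau)\,d\tau .
\]
Under the assumptions of (i), $\partial_t\beta=\mathrm d_\Gamma\alpha$ and $\beta|_{t=0}=0$. Hence
\[
\mathrm d\,X^*(\mathcal H\bw)=\mathrm dt\wedge\alpha+\int_0^t\mathrm d_\Gamma\alpha\,d\tau=X^*\bw .
\]
For (ii), the form $\omega=X^*\Psi[\psi]$ vanishes at $t=0$ and does not contain $\mathrm dt$; if $d=3$, its $\mathrm dt$ component is $\Psi[\psi]\cdot\bN=0$. So $\alpha=\partial_t\omega$ for $\bw=G\psi$, and integration returns $\omega$.

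For (iii), the set $X^{-1}(B(x_0,5h))$ lies in a cylinder $\{|y-x_0|\le Ch,\ |t|\le Ch\}$, whose image lies in $B(x_0,\Lambda h)$ for some fixed $\Lambda$. On this cylinder, the operator $\int_0^t$ has $L^2$ norm $O(h)$, commutes with derivatives in $y$, and is inverted by $\partial_t$. The pullbacks multiply coefficients by $C^1$ matrices. We obtain $\|\mathcal H\bw\|\lesssim h\|\bw\|$ and $\|\nabla\mathcal H\bw\|\lesssim\|\bw\|+h\|\nabla\bw\|$, with the norms taken on the two balls in (iii).
\end{proof}

We can now construct the interpolant. In the more viscous phase it coincides with a standard interpolant, so that no error from $\Omega^-$ will be weighted by $\mu^+$.

\begin{theorem}\label{thm:approx}
For $\bu\in\bs X^m$, $1\le m\le k$, there is $\bu_I\in\bs Z_h$ such that $\bu_I^\flat=\Pi_h\bu_E^+$ on the active elements, $\bu_I=\Pi_h\bu$ on the regular elements, and
\begin{equation}\label{approx}
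\Big(\sum_{T\in\Th}\|\bu-\bu_I\|_{*,T}^2\Big)^{1/2}\lesssim h^{m+1}E_m(\bu).
\end{equation}
\end{theorem}
\begin{proof}
The field $\bw=\bu_E^--\bu_E^+$ is divergence-free and vanishes on $\Gamma$, and $\bu=\bu_E^++\chi^-\bw$. Let $\psi_z$ and $\overline\Psi$ be given by \eqref{ls} and \eqref{K} for $\bv=\Pi_h\bu$. With $\Lambda$ from Lemma~\ref{lem:pot}, put
\[
B_z^*=B(x_z,\Lambda h),\qquad M_z=\sum_{s=\pm}\|\bu_E^s\|_{H^{m+1}(B_z^*)},\qquad M_T=\sum_{z\in\Nh\cap T}M_z .
\]
By bounded overlap and Lemma~\ref{lem:ext}, $\sum_TM_T^2\lesssim E_m(\bu)^2$.

i) \emph{The local potentials.} Let $\psi_z^*\in A_m(x_z)$ be given by Lemma~\ref{lem:local} on $B_z^*$. By \eqref{extrap}, $\|\bq_z(\Pi_h\bu)-\bw\|_{B_z}\lesssim h^{m+1}M_z$. Since $G\psi_z$ is the orthogonal projection of $\bq_z(\Pi_h\bu)$ onto a space containing $G\psi_z^*$,
\[
\|G(\psi_z-\psi_z^*)\|_{B_z}\le\|\bq_z(\Pi_h\bu)-G\psi_z^*\|_{B_z}\lesssim h^{m+1}M_z .
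\]
Then \eqref{Gstab} gives $\|\Psi[\psi_z-\psi_z^*]\|_{2,\infty,B_z^*}\lesssim h^{m+2-d/2}M_z$. Let $\mathsf P_z$ be the Taylor polynomial of degree $m+1$ of $\Psi[\psi_z^*]$ at $x_z$. Lemma~\ref{lem:local} and \eqref{taylor} imply
\begin{equation}\label{loc1}
\|\bw-G\psi_z\|_{*,B_z^*}\lesssim h^{m+1}M_z,\qquad\|\Psi[\psi_z]-\mathsf P_z\|_{2,\infty,B_z}\lesssim h^{m+2-d/2}M_z .
\end{equation}
By Lemma~\ref{lem:pot}, the potential $\Theta_z=\mathcal H\bw-\Psi[\psi_z]$ equals $\mathcal H(\bw-G\psi_z)$, and its curl is $\bw-G\psi_z$. Therefore
\begin{equation}\label{loc2}
h^{-1}\|\Theta_z\|_{*,B_z}+\|\curl\Theta_z\|_{*,B_z}\lesssim h^{m+1}M_z .
\end{equation}

ii) \emph{Two remainders.} Define
\[
\bs\rho=\curl\big(\chi^-\eta(\mathcal H\bw-\overline\Psi)\big),\qquad
\bs\rho'=\curl\big(\eta(\overline\Psi-I_h\overline\Psi)\big).
\]
We claim that
\begin{equation}\label{rho}
\|\bs\rho\|_{*,T}+\|\bs\rho'\|_{*,T}\lesssim h^{m+1}M_T\qquad\forall\,T\in\Th .
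\end{equation}
The potential $\eta(\mathcal H\bw-\overline\Psi)$ is in $H^1$, has compact support, and vanishes on $\Gamma$. So $\bs\rho$ is a divergence-free field in $H_0(\operatorname{div};\Omega)$, and by (G3)
\[
\bs\rho=\chi^-\sum_{z\in\Nh}\curl(\eta\lambda_z\Theta_z).
\]
On an element meeting $\Gamma$, $\bs\rho=\chi^-\bw-K\Pi_h\bu$. Hence $\bs\rho$ is $H^1$ on every element. The product rule gives $\|\curl(\eta\lambda_z\Theta_z)\|_{*,T}\lesssim\|\curl\Theta_z\|_{*,T}+h^{-1}\|\Theta_z\|_{*,T}$, and \eqref{loc2} proves the bound for $\bs\rho$.

For $\bs\rho'$ we may assume $\eta\not\equiv0$ on $T$. Fix a vertex $y$ of $T$. For every vertex $z$ of $T$,
\[
\mathsf P_z-\mathsf P_y=(\mathsf P_z-\Psi[\psi_z])+(\Theta_y-\Theta_z)+(\Psi[\psi_y]-\mathsf P_y),
\]
so $\|\mathsf P_z-\mathsf P_y\|_T\lesssim h^{m+2}M_T$ by \eqref{loc1} and \eqref{loc2}. An inverse estimate, \eqref{loc1} and (G3) give $\|\overline\Psi-\mathsf P_y\|_{2,\infty,T}\lesssim h^{m+2-d/2}M_T$. Since $I_h\mathsf P_y=\mathsf P_y$, the same bound holds for $\overline\Psi-I_h\overline\Psi$. This proves \eqref{rho}.

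iii) \emph{The interpolant.} The field $\tilde\bu=\bu-\bs\rho-K\Pi_h\bu$ is piecewise $H^1$, divergence-free, and in $H_0(\operatorname{div};\Omega)$. Hence $\bu_I=(I+K)\Pi_h\tilde\bu\in\bs Z_h$ by \eqref{bdm}. On regular elements $\tilde\bu=\bu$. It follows that $\bu_I=\Pi_h\bu$ there, that $K\Pi_h\tilde\bu=K\Pi_h\bu$, and that
\begin{equation}\label{errid}
\bu-\bu_I=(I-\Pi_h)\tilde\bu+\bs\rho .
\end{equation}
On an active element, (G2) gives $\bs\rho+K\Pi_h\bu=\chi^-\bw$. Thus $\tilde\bu=\bu_E^+$ and $\bu_I^\flat=\Pi_h\bu_E^+$ there. On any other element $\chi^-=1$ by (G1), and
\[
\tilde\bu=\bu_E^--\bs\rho-\bs\rho'-\curl I_h\overline\Psi .
\]
The last term is in $P_k^d$ and is annihilated by $I-\Pi_h$. Now \eqref{approx} follows from \eqref{errid}, \eqref{bdm}, \eqref{extrap} and \eqref{rho}.
\end{proof}

\section{Analysis of the IFE Method}\label{sec:ana}
For $\bv\in\bs X^1$ we let $\eps_F^s(\bv)$ be the trace of $\eps(\bv_E^s)$ on $F^s$, and we set $J_{z,T}\bv=\bs0$. These operators, and with them $a^s$, extend by linearity to the external direct sum $\bs X^1\oplus\VI$. Differences such as $\bu-\bu_h$ are understood in this sum. We measure the two phases separately and without viscosity weights:
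\begin{align*}
\tn{\bv}_s^2&=\|\eps_h(\bv)\|_{\Omega^s}^2+h^{-1}\sum_{F\in\Fh}\|[\bv]\|_{F^s}^2+j^s(\bv,\bv),\\
\tn{\bv}_{s,*}^2&=\tn{\bv}_s^2+h\sum_{F\in\Fh}\|\eps_F^s(\bv)\|_{F^s}^2 .
\end{align*}
All fields involved are $H^1$ on each element. Korn's inequality for such fields \cite{Brenner} gives
\begin{equation}\label{korn}
\|\bv\|_{1,h}^2:=\sum_{T\in\Th}\|\nabla\bv\|_T^2\lesssim\|\eps_h(\bv)\|_\Omega^2+h^{-1}\sum_{F\in\Fh}\|[\bv]\|_F^2\le\tn{\bv}_+^2+\tn{\bv}_-^2 .
\end{equation}
We shall use the trace inequality $\|v\|_{\partial T}\lesssim h^{-1/2}\|v\|_{*,T}$ without further mention.

\begin{lemma}\label{lem:energy}
The interpolant of Theorem~\ref{thm:approx} satisfies
\[
\tn{\bu-\bu_I}_{+,*}\lesssim h^mE_m^+(\bu),\qquad\tn{\bu-\bu_I}_{-,*}\lesssim h^mE_m(\bu).
\]
\end{lemma}
\begin{proof}
In $\Omega^+$, and in the traces on $F^+$, we have $\bu-\bu_I=\bu_E^+-\Pi_h\bu_E^+$. Moreover,
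\[
J_{z,T}\bu_I=(\Pi_h\bu_E^+)_T-(\Pi_h\bu_E^+)_{R_z^+},\qquad
\eps_F^s(\bu-\bu_I)=\eps\big(\bu_E^s-(\Pi_h\bu_E^s)_{R^s(T_F)}\big)\ \text{ on }F^s.
\]
By \eqref{extrap}, the corresponding contributions to $\tn{\bu-\bu_I}_{s,*}$ are $O(h^m|\bu_E^s|_{H^{m+1}(\Omega)})$, and Lemma~\ref{lem:ext} applies. The remaining volume and jump terms for $s=-$ are bounded by \eqref{approx}.
\end{proof}

\subsection{Boundedness and Coercivity}
If $F^s\ne\emptyset$, then $R^s(T_F)$ is a whole element of the phase $\Omega^s$, at distance $O(h)$ from $F$. Each element serves a bounded number of faces. Hence there is a constant $C_0$, depending only on $d$, $k$ and the mesh regularity, with
\begin{equation}\label{C0}
h\sum_{F\in\Fh}\|\eps_F^s(\bv_h)\|_{F^s}^2\le C_0\|\eps_h(\bv_h)\|_{\Omega^s}^2\qquad\forall\,\bv_h\in\VI .
\end{equation}
In particular, $\tn{\cdot}_s$ and $\tn{\cdot}_{s,*}$ are equivalent on $\VI$. From now on we fix $\gamma\ge4C_0+1$.

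\begin{lemma}\label{lem:coer}
For $s=\pm$, all $\bv,\bw\in\bs X^1\oplus\VI$ and all $\bv_h\in\VI$,
\[
|a^s(\bv,\bw)|\lesssim\tn{\bv}_{s,*}\tn{\bw}_{s,*},\qquad a^s(\bv_h,\bv_h)\ge\tn{\bv_h}_s^2 .
\]
\end{lemma}
\begin{proof}
The first bound is the Cauchy--Schwarz inequality. For the second, put $\alpha=\|\eps_h(\bv_h)\|_{\Omega^s}$ and $\beta^2=h^{-1}\sum_F\|[\bv_h]\|_{F^s}^2$, $\beta\ge0$. By \eqref{C0},
\[
a^s(\bv_h,\bv_h)-j^s(\bv_h,\bv_h)\ge2\alpha^2-4\sqrt{C_0}\,\alpha\beta+\gamma\beta^2\ge\alpha^2+(\gamma-4C_0)\beta^2.\qedhere
\]
\end{proof}

\subsection{Discrete Inf--Sup Condition}
\begin{lemma}\label{lem:infsup}
For $\bY\in\bV$ and $\by\in\bV_h$,
\begin{equation}\label{fortin}
\tn{(I+K)(\Pi_h\bY+\by)}_\pm\lesssim\|\nabla\bY\|_\Omega+h^{-1}\|\by\|_\Omega .
\end{equation}
For every $q_h\in Q_h$ there is $\bv_h\in\VI$ with $\nabla\cdot\bv_h=q_h$ and $\tn{\bv_h}_\pm\lesssim\|q_h\|_\Omega$.
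\end{lemma}
\begin{proof}
Let $\bv=\Pi_h\bY+\by$. For any two elements $R,R'\subset B_z$, \eqref{extrap} with $m=0$ gives
\[
\|\bv_R-\bv_{R'}\|_{B_z}\lesssim h\|\nabla\bY\|_{B_z}+\|\by\|_{B_z}.
\]
This bounds the ghost penalty and $\bq_z(\bv)$. With \eqref{Kstab}, \eqref{extrap} and an inverse estimate, we obtain
\[
\sum_{T\in\Th}\|(I+K)\bv-\bY\|_{*,T}^2\lesssim h^2\|\nabla\bY\|_\Omega^2+\|\by\|_\Omega^2 .
\]
Since $[\bY]=\bs0$, \eqref{fortin} follows. For the second statement, solve $\nabla\cdot\bY=q_h$ by \eqref{bog} and take $\bv_h=(I+K)\Pi_h\bY$.
\end{proof}

Lemmas~\ref{lem:coer} and~\ref{lem:infsup}, together with \eqref{korn}, show that \eqref{scheme} has a unique solution.

\subsection{Consistency}
\begin{lemma}\label{lem:cons}
If the solution of \eqref{weak} satisfies $\bu\in\bs X^1$, then
\[
a_h(\bu,\bv_h)+b(\bv_h,\pi_hp)=l(\bv_h)\qquad\forall\,\bv_h\in\VI .
\]
\end{lemma}
\begin{proof}
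By \eqref{pb1}, $p\in H^1(\cup\Omega^\pm)$. So $\bs\sigma|_{\Omega^s}$ has an extension $\bs\sigma^s\in H^1(\Omega)^{d\times d}$. Green's formula on the Lipschitz domain $\Omega^s$ holds for the piecewise Lipschitz field $\bv_h$ and smooth tensors, and by density for $\bs\sigma^s$. The terms on $\Gamma$ add up to
\[
\int_\Gamma(\bs\sigma^+\bn\cdot\bv_h^+-\bs\sigma^-\bn\cdot\bv_h^-)=\int_\Gamma\bs g\cdot\bv_h^++\int_\Gamma\bs\sigma^-\bn\cdot[\bv_h]_\Gamma .
\]
As $\bv_h$ is continuous on each element, the last integral equals $-\sum_F\int_{F\cap\Gamma}\bs\sigma^-\bn_F\cdot[\bv_h]$. Since $F\cap\Gamma\subset F^-$, we arrive at
\[
l(\bv_h)=\int_\Omega\bs\sigma:\eps_h(\bv_h)-\sum_{s=\pm}\sum_{F\in\Fh}\int_{F^s}\bs\sigma^s\bn_F\cdot[\bv_h].
\]
The pressure drops out of the face integrals, because $[\bv_h]\cdot\bn_F=0$ pointwise. Using $[\bu]=\bs0$ and $J_{z,T}\bu=\bs0$, we see that the right-hand side is $a_h(\bu,\bv_h)+b(\bv_h,p)$. Finally, $b(\bv_h,p)=b(\bv_h,\pi_hp)$ since $\nabla\cdot\bv_h\in Q_h$.
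\end{proof}

\subsection{A Divergence-Free Discrete Extension}
The results so far suffice for an estimate in the energy norm, which carries the weight $\sqrt\mu$. The next lemma allows us to separate the two phases. It is a divergence-free counterpart of the extensions in \cite{BGSS,CGO}, and it is the only place where the ghost penalty is needed.

\begin{lemma}\label{lem:dext}
For $\bv_h\in\bs Z_h$ there is $\by_h\in\bs Z_h$ with $\tn{\bv_h-\by_h}_+=0$ and $\tn{\by_h}_-\lesssim\tn{\bv_h}_+$.
\end{lemma}
\begin{proof}
Write $\bv=\bv_h^\flat$ and $L=\tn{\bv_h}_+$, and let $\Omega_a$ be the union of the active elements.

i) \emph{A continuous extension.} Regular active elements lie in $\overline{\Omega^+}$. Any other active element $T$ has a vertex $z\in\Nh$, and $\|\eps(\bv)\|_T\lesssim\|\eps(\bv)\|_{R_z^+}+h^{-1}\|J_{z,T}\bv_h\|_T$. Hence $\|\eps_h(\bv)\|_{\Omega_a}\lesssim L$.

Define a continuous piecewise linear field $\bv_c$ on $\Omega_a$ by its vertex values. We take $\bv_{R_z^+}(z)$ if $z\in\Nh$, zero if $z\in\partial\Omega$, and $\bv_{T'}(z)$ for some element $T'\ni z$ otherwise. Let $z$ be a vertex of an active element $T$. If $z\notin\Nh$, then $F=F^+$ for all faces containing $z$, and we can pass across such faces from $T$ to $T'$ or to $\partial\Omega$. Therefore
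\[
h^{d/2}|\bv_T(z)-\bv_c(z)|\lesssim
\begin{cases}
\|J_{z,T}\bv_h\|_T,&z\in\Nh,\\
h^{1/2}\sum_{F\ni z}\|[\bv_h]\|_{F^+},&z\notin\Nh .
\end{cases}
\]
The linear interpolation error of $\bv_T$ in $\|\cdot\|_{*,T}$ is $O(h^2\|\nabla^2\bv\|_T)$, which is $O(h\|\eps(\bv)\|_T)$ by \eqref{second}. It follows that
\begin{equation}\label{vc}
\sum_{T\subset\Omega_a}\|\bv-\bv_c\|_{*,T}^2\lesssim h^2L^2 .
\end{equation}
In particular, $\|\eps(\bv_c)\|_{\Omega^+}\lesssim L$. Korn's inequality on the fixed domain $\Omega^+$ gives a rigid motion $\bs r$ with $\|\bv_c-\bs r\|_{H^1(\Omega^+)}\lesssim L$. If $\Omega^+$ is the outer phase, then $\bv_c=\bs0$ on $\partial\Omega$ and we take $\bs r=\bs0$. Extend $(\bv_c-\bs r)|_{\Omega^+}$ to $\bY\in\bV$ with $\|\nabla\bY\|_\Omega\lesssim L$.

Let $T$ be active with a vertex $z\in\Nh$. Subtracting the mean of $\bY$ over $B_z$, and using Poincar\'e's inequality and the equivalence of polynomial norms, we find
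\[
\|\bv-\bs r-\bY\|_T\le\|J_{z,T}\bv_h\|_T+\|\bv_{R_z^+}-\bs r-\bY\|_{B_z}
\lesssim\|J_{z,T}\bv_h\|_T+\|\bv-\bv_c\|_{R_z^+}+h\|\nabla\bY\|_{B_z}.
\]
On regular active elements $\bv-\bs r-\bY=\bv-\bv_c$. So \eqref{vc} and \eqref{extrap} yield $\|\bv-\bs r-\Pi_h\bY\|_{\Omega_a}\lesssim hL$. Let $\by'\in\bV_h$ be equal to $\bv-\bs r-\Pi_h\bY$ on $\Omega_a$, with all remaining degrees of freedom zero. Then $\|\by'\|_\Omega\lesssim hL$. The function $q_1=\nabla\cdot(\Pi_h\bY+\by')\in Q_h$ vanishes on $\Omega_a$, and $\|q_1\|_\Omega\lesssim L$.

ii) \emph{Moving the divergence into $D_h$.} Let $T$ be an element that is neither active nor contained in $\overline{D_h}$. Then $\delta\le2h$ on $T$, and $T$ has an interior point in $D_h$. From this point, follow the normal away from $\Gamma$ over a length $2h$. The resulting segment lies in $D_h$. After an arbitrarily small perturbation, it passes from element to element only through the interiors of faces. We obtain a chain of boundedly many non-active elements, consecutive ones sharing a face, from $T$ to an element $T''\subset D_h$.

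Take the lowest-order Raviart--Thomas field that carries the flux $\int_Tq_1$ through the successive faces of the chain. Add a BDM field supported in $T$ whose divergence is the mean-free part of $q_1|_T$. The sum $\by_T\in\bV_h$ is supported in the chain. Its divergence equals $q_1$ on $T$ and vanishes outside $T\cup T''$. By scaling, $\|\by_T\|_\Omega\lesssim h\|q_1\|_T$.

The chains have bounded overlap. So $\by''=\sum_T\by_T$ vanishes on $\Omega_a$ and satisfies $\|\by''\|_\Omega\lesssim hL$. The function $q_2=q_1-\nabla\cdot\by''\in Q_h$ is supported in $\overline{D_h}$, and $\|q_2\|_\Omega\lesssim L$.

iii) \emph{Removing the divergence.} Fix $\bs\nu\in C_c^1(\Omega)^d$ with $\bs\nu=\bn$ on $\Gamma$. For small $h$, the map $x\mapsto x-h\bs\nu(x)$ is a $C^1$ diffeomorphism from $\Omega^-$ onto $D_h$, with Jacobian matrix $\mathbb I+O(h)$. By a change of variables, the inf--sup constants of the divergence on $\Omega^-$ and $D_h$ differ by $O(h)$. Hence \eqref{bog} with $j=0$ holds uniformly on $D_h$. We obtain $\bs W\in H_0^1(D_h)^d$, extended by zero, with $\nabla\cdot\bs W=q_2$ and $\|\nabla\bs W\|_\Omega\lesssim L$. Set
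\[
\by_h=(I+K)\big(\Pi_h(\bY-\bs W)+\by'-\by''\big).
\]
Then $\nabla\cdot\by_h=q_1-q_2-\nabla\cdot\by''=0$, and $\tn{\by_h}_-\lesssim L$ by \eqref{fortin}. On $\Omega_a$ we have $(\bv_h-\by_h)^\flat=\bs r$, and $\bs r=\bs0$ if $\Omega_a$ touches $\partial\Omega$. Thus every term of $\tn{\bv_h-\by_h}_+$ vanishes.
\end{proof}

\subsection{Error Estimates}
The following theorem is our main result.

\begin{theorem}\label{thm:main}
Let $d\in\{2,3\}$, $1\le m\le k$, $\gamma\ge4C_0+1$ and $h\le h_0$. Assume that the solution of \eqref{weak} satisfies $\bu\in H^{m+1}(\cup\Omega^\pm)^d$. Then the solution of \eqref{scheme} satisfies $\nabla\cdot\bu_h=0$ and
\begin{align}
\|\bu-\bu_h\|_{1,h}&\le Ch^m\|\bu\|_{H^{m+1}(\cup\Omega^\pm)},\label{e1}\\
\|\mu^\theta\eps_h(\bu-\bu_h)\|_\Omega&\le Ch^m\|\mu^\theta\eps(\bu)\|_{H^m(\cup\Omega^\pm)},\qquad0\le\theta\le1,\label{e2}\\
\|\pi_hp-\hat p_h\|_\Omega&\le Ch^m\|\mu\eps(\bu)\|_{H^m(\cup\Omega^\pm)}.\label{e3}
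\end{align}
If in addition $p\in H^m(\cup\Omega^\pm)$, then the pressure \eqref{ph} satisfies
\begin{equation}\label{e4}
\|p-p_h\|_\Omega\le Ch^m\big(\|\mu\eps(\bu)\|_{H^m(\cup\Omega^\pm)}+\|p\|_{H^m(\cup\Omega^\pm)}\big).
\end{equation}
The constants $C$ and $h_0$ do not depend on $h$, $\mu^\pm$, $\bs f$, $\bs g$, or the position of $\Gamma$ relative to the mesh.
\end{theorem}
\begin{proof}
i) Lemma~\ref{lem:cons} and \eqref{scheme} give
\begin{equation}\label{orth}
a_h(\bu-\bu_h,\bv_h)+b(\bv_h,\pi_hp-\hat p_h)=0\qquad\forall\,\bv_h\in\VI .
\end{equation}
Put $\bxi=\bu_h-\bu_I\in\bs Z_h$, $r_s=\tn{\bu-\bu_I}_{s,*}$ and $\kappa=\mu^-/\mu^+\le1$. Then
\begin{equation}\label{erreq}
a^+(\bxi,\bv_h)+\kappa a^-(\bxi,\bv_h)=a^+(\bu-\bu_I,\bv_h)+\kappa a^-(\bu-\bu_I,\bv_h)\qquad\forall\,\bv_h\in\bs Z_h .
\end{equation}
Let $\by_h$ be the extension of $\bxi$ from Lemma~\ref{lem:dext}. By \eqref{C0} and Lemma~\ref{lem:coer}, $a^+(\cdot,\bxi-\by_h)=0$. We test \eqref{erreq} three times, using Lemma~\ref{lem:coer} each time.

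The choice $\bv_h=\bxi$ gives $\tn{\bxi}_+^2+\kappa\tn{\bxi}_-^2\lesssim r_+^2+\kappa r_-^2$. In particular, $\tn{\bxi}_+\lesssim r_++r_-$.

For $\bv_h=\bxi-\by_h$, both $a^+$ terms vanish and $\kappa$ cancels. Thus
\[
\tn{\bxi}_-^2\le a^-(\bxi,\by_h)+a^-(\bu-\bu_I,\bxi-\by_h)\lesssim\tn{\bxi}_-\tn{\bxi}_++r_-\big(\tn{\bxi}_-+\tn{\bxi}_+\big),
\]
so that $\tn{\bxi}_-\lesssim r_-+\tn{\bxi}_+\lesssim r_++r_-$.

For $\bv_h=\by_h$, we may replace $\by_h$ by $\bxi$ in the $a^+$ terms. This gives
\[
\tn{\bxi}_+^2\lesssim r_+\tn{\bxi}_++\kappa\big(r_-+\tn{\bxi}_-\big)\tn{\bxi}_+,
\]
so that $\tn{\bxi}_+\lesssim r_++\kappa r_-$. With Lemma~\ref{lem:energy} and the triangle inequality, we conclude that
\begin{equation}\label{phase}
\tn{\bu-\bu_h}_{+,*}\lesssim h^m\big(E_m^+(\bu)+\kappa E_m^-(\bu)\big),\qquad
\tn{\bu-\bu_h}_{-,*}\lesssim h^mE_m(\bu).
\end{equation}
Estimate \eqref{e1} follows from \eqref{phase} and \eqref{korn}. Estimate \eqref{e2} follows from \eqref{phase} and the inequalities $(\mu^+)^\theta\kappa\le(\mu^-)^\theta\le(\mu^+)^\theta$.

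ii) Let $q_h=\pi_hp-\hat p_h\in Q_h$, and take $\bv_h$ from Lemma~\ref{lem:infsup}. By \eqref{orth} and \eqref{phase},
\[
\|q_h\|_\Omega^2=a_h(\bu-\bu_h,\bv_h)\lesssim\sum_{s=\pm}\mu^s\tn{\bu-\bu_h}_{s,*}\|q_h\|_\Omega
\lesssim h^m\big(\mu^+E_m^+(\bu)+\mu^-E_m^-(\bu)\big)\|q_h\|_\Omega .
\]
This is \eqref{e3}.

iii) Let $p_E^s\in H^m(\Omega)$ be a bounded extension of $p|_{\Omega^s}$. On $T\cap\Omega^s$, with $R=R^s(T)$,
\[
p-p_h=\big(p_E^s-(\pi_hp_E^s)_R\big)+(q_h)_R .
\]
As in \eqref{extrap}, the first term is $O(h^m|p_E^s|_{H^m(B)})$ in $L^2(T)$, where $B$ is $T$ or a ball $B_z$ containing $T\cup R$. The second term is $O(\|q_h\|_R)$. Summing the squares and using \eqref{e3} gives \eqref{e4}.
\end{proof}

For the $L^2$ estimate we assume the usual dual regularity: for every $\bs e\in L^2(\Omega)^d$, the velocity $\bs\zeta$ solving \eqref{weak} with $\bs f=\bs e$ and $\bs g=\bs0$ belongs to $\bs X^1$, and
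\begin{equation}\label{reg}
\|\mu\eps(\bs\zeta)\|_{H^1(\cup\Omega^\pm)}\le C_R\|\bs e\|_\Omega .
\end{equation}
This assumption is used only in the next theorem, where the viscosities can enter only through $C_R$.

\begin{theorem}\label{thm:L2}
Under the assumptions of Theorem~\ref{thm:main} and \eqref{reg},
\[
\|\bu-\bu_h\|_\Omega\lesssim C_R\,h^{m+1}\|\bu\|_{H^{m+1}(\cup\Omega^\pm)} .
\]
\end{theorem}
\begin{proof}
Take $\bs e=\bu-\bu_h$. Both $\bu$ and $\bu_h$ are divergence-free. The weak formulation for $\bs\zeta$ gives $a_h(\bs\zeta,\bu)=\int_\Omega\bs e\cdot\bu$, and Lemma~\ref{lem:cons} applied to $\bs\zeta$ gives $a_h(\bs\zeta,\bu_h)=\int_\Omega\bs e\cdot\bu_h$. Let $\bs\zeta_I\in\bs Z_h$ be the interpolant of $\bs\zeta$. By the symmetry of $a_h$, \eqref{orth}, Lemma~\ref{lem:energy} with $m=1$, and \eqref{phase},
\[
\|\bs e\|_\Omega^2=a_h(\bs\zeta-\bs\zeta_I,\bu-\bu_h)\lesssim h\big(\mu^+E_1^+(\bs\zeta)+\mu^-E_1(\bs\zeta)\big)\,h^mE_m(\bu).
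\]
Since $\mu^-\le\mu^+$, the claim follows from \eqref{reg}.
\end{proof}

Finally, the method has the invariance property behind pressure robustness even for pressures that jump across $\Gamma$.

\begin{corollary}\label{cor:inv}
Let $q\in H^1(\cup\Omega^\pm)\cap Q$. If $(\bs f,\bs g)$ is replaced by $(\bs f+\nabla q,\ \bs g-[q]_\Gamma\bn)$, with the gradient taken in each phase, then $\bu_h$ is unchanged and $\hat p_h$ becomes $\hat p_h+\pi_hq$. In particular, $\bu_h=\bs0$ whenever $\bu=\bs0$.
\end{corollary}
\begin{proof}
Since $\bv_h\in H_0(\operatorname{div};\Omega)$, integration by parts in each phase shows that $l(\bv_h)$ changes by $b(\bv_h,q)=b(\bv_h,\pi_hq)$. The first claim follows from the uniqueness of the discrete solution. For the second, start from zero data and take $q=p$.
\end{proof}

\begin{remark}
For $d=2$ and $k=m=1$ the interface is of class $C^2$, as in \cite{JW}. Then \eqref{e1}, \eqref{e3} and \eqref{e4} correspond to the three estimates in each of the two convergence theorems of \cite{JW}, with the term $\|g\|_{H^{1/2}(\Gamma)}$ removed and with constants independent of $\mu^\pm$. By Corollary~\ref{cor:inv}, a drop held at rest by gravity and surface tension produces no spurious velocity, even if its curvature is not constant.
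\end{remark}

\section{Conclusions}\label{sec:con}
We have constructed an exactly divergence-free IFE method of arbitrary order for Stokes interface problems in two and three dimensions, with the unknowns of the standard BDM pair. The velocity and the viscous stress converge at the optimal rate, with bounds that contain neither the pressure nor the interface force. The constants in these bounds, and in the pressure estimate, are uniform in the viscosities and in the position of the interface.

The analysis assumes exact integration over the curved parts of cut elements and faces. In practice these integrals would be computed by high-order quadrature for implicitly defined domains. We have not analyzed the resulting errors, and we report no computations. These questions, together with the extension to locally refined meshes, remain to be studied.

\end{document}
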